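\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=150mm,textheight=235mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FR}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
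\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\textup{(\roman*)},leftmargin=2.8em,itemsep=3pt}

\title[Plasticity for compact and trace class operators]
{Plasticity of the closed unit balls of compact and trace class operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the closed unit ball of the space $K(H)$ of compact operators on a real or complex Hilbert space is plastic: each nonexpansive bijection of this ball onto itself extends to a surjective real-linear isometry of $K(H)$. The same conclusion holds for the trace class, and consequently for all Schatten classes $S_p(H)$, $1\le p\le\infty$. Neither separability of $H$ nor continuity of the inverse is assumed. Examples show that the rigidity statements behind the two proofs have no analogues in real $c_0$ and $\ell_1$.
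\end{abstract}

\maketitle

\section{Introduction}

A map between metric spaces is \emph{nonexpansive} when it increases no distance, and \emph{noncontractive} when it decreases none. In the terminology of~\cite{NPW06}, a metric space is \emph{plastic} when all its nonexpansive bijections onto itself are isometries. Compact spaces have this property~\cite{FH36}, so it holds for the closed unit ball of a finite-dimensional normed space. By a theorem of Mankiewicz~\cite{Man72}, an isometry of the closed unit ball of a normed space onto itself extends to a surjective real-linear isometry of the space. Plasticity of a unit ball thus means that bijectivity and a one-sided inequality between distances already force linearity.

Cascales, Kadets, Orihuela, and Wingler~\cite[Theorem~2.6]{CKOW16} proved that strictly convex Banach spaces have plastic unit balls, and asked whether all Banach spaces do. The answer is positive for $\ell_1$~\cite{KZ16}, for $\ell_1$-sums of strictly convex spaces~\cite{KZ18}, for $c$~\cite{Leo22}, for certain $C(K)$ spaces~\cite{Fak24}, for real $\ell_\infty$~\cite{HL26}, and for real $c_0$~\cite{Tan26}. Kurik~\cite{Kur26} showed that a nonexpansive bijection of a unit ball is linear as soon as it preserves the sphere. In general, however, the answer is negative. Colbrook and Sadeghi~\cite{CS26} constructed a nonexpansive bijection from the ball of $\ell_1$ onto the ball of $c_0$, and obtained from it a separable space whose ball is not plastic. The question therefore has to be decided space by space.

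We consider the Schatten classes $S_p(H)$, the operator counterparts of $\ell_p$ and $c_0$, with the convention $S_\infty(H)=K(H)$. For $1<p<\infty$ they are strictly convex~\cite{McC67}, so only the trace class and the compact operators are in question. Isometries of the unit spheres of these two spaces have been described through their faces and rank-one partial isometries~\cite{FGPV17,PT19}, but to our knowledge plasticity has not been settled for either ball. The results for sequence spaces do not transfer, since a nonexpansive bijection need not, a priori, respect any diagonal. Moreover, when $H$ is infinite-dimensional, the ball of $K(H)$ has no extreme points. It also cannot be covered by finitely many balls of radius one with nonzero centres, and such coverings are the starting point of the arguments in~\cite{Leo22,HL26,Tan26}.

The closest earlier work is Tang's proof for real $c_0$~\cite{Tan26}, from which we take the main idea. A point of $c_0$ has modulus one at only finitely many coordinates. One can therefore fix a preimage, choose the next preimage in response to its peak set, and then exploit injectivity on a finite-dimensional piece of the ball by means of Brouwer's theorem. For compact operators, the peak set becomes a compact set of rank-one operators, and the later preimages have to be taken from a net. This yields a linear candidate for the inverse map. To show that the candidate is the inverse, we use a rigidity property of nonexpansive families of maps of the planar disc.

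In this paper we prove plasticity of the closed unit balls $B$ of $K(H)$ and $B_1$ of $S_1(H)$, for real and complex $H$ of any dimension (Theorems~\ref{thm:compact} and~\ref{thm:trace}). We write $\norm{\cdot}$ for the operator norm, $\norm{\cdot}_1$ for the trace norm, and $\FR$ for the finite-rank operators. An \emph{atom} is an operator $\xi\otimes\eta\colon\zeta\mapsto(\zeta\,|\,\eta)\xi$ with $\xi,\eta$ unit vectors. Operators $x,y$ are \emph{orthogonal}, written $x\perp y$, if $x^*y=0$ and $xy^*=0$. For a partial isometry $u$ of finite rank $n$, put
\[
  M_u=uu^*K(H)u^*u,\qquad
  u^\perp=\{x\in K(H):x\perp u\},\qquad
  \Phi_u=u+(B\cap u^\perp).
\]
We call $M_u$ an $n\times n$ \emph{corner} and $\Phi_u$ a \emph{face}. Section~2 constructs the linear map that describes the preimages of faces and proves the disc property. Section~3 contains the two theorems, their consequence for Schatten classes, and examples concerning the hypotheses.

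\section{Face normalization and planar discs}

The space $H$ is infinite-dimensional, except in Theorems~\ref{thm:compact} and~\ref{thm:trace} and Corollary~\ref{cor:schatten}. Spans and dimensions of sets of operators are taken over $\R$. We use invariance of domain~\cite[Theorem~2B.3]{Hat02}: a continuous injection of an open subset of $\R^m$ into $\R^m$ has open image. In particular, a convex set of dimension greater than $m$ admits no continuous injection into $\R^m$.

Put $\pair{x}{a}=\re\tr(xa^*)$ whenever one operator is bounded and the other is of trace class. This is a real inner product on $\FR$, and $\norm{x}$ is the supremum of $\pair{x}{v}$ over all atoms $v$. Orthogonal operators satisfy $\norm{x+y}=\max(\norm{x},\norm{y})$ and $\norm{x+y}_1=\norm{x}_1+\norm{y}_1$. Every compact operator has a singular value decomposition $\sum_j s_jv_j$, with $s_j>0$ and pairwise orthogonal atoms $v_j$. The \emph{peak set} of a contraction $x$ is
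\[
  N(x)=\{v\text{ an atom}:\pair{x}{v}=1\}
      =\{x\eta\otimes\eta:\eta\in\ker(1-x^*x),\ \norm{\eta}=1\}.
\]
For $x\in B$, it is a compact subset of a finite-dimensional subspace of $\FR$, and it is nonempty exactly when $\norm{x}=1$. The atoms in the peak set of a partial isometry are said to lie \emph{under} it.

We begin with three elementary facts about faces and peak sets.

\begin{lemma}\label{lem:faces}
The following statements hold.
\begin{conditions}
\item If $u$ is a partial isometry of finite rank $n$ and $x\in B$, then
\[
  \dist(x,\Phi_u)\le 2\sqrt{2(n-\pair{x}{u})}.
\]
In particular, $\Phi_u=\{x\in B:\pair{x}{u}=n\}$.
\item Let $v$ be an atom, $y\in\Phi_v$, $y'\in\Phi_{-v}$, and $s\in[-1,1]$. If $q\in K(H)$ satisfies $\norm{q-y}\le1-s$ and $\norm{q-y'}\le1+s$, then $q\in sv+v^\perp$.
\item If $x,p\in K(H)$ and $\norm{x}=1$, then
\[
  \norm{x-tp}\le 1-t\min_{w\in N(x)}\pair{p}{w}+o(t)\qquad(t\downarrow0).
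\]
\end{conditions}
\end{lemma}

\begin{proof}
(i) Write $u=\sum_{j=1}^n\xi_j\otimes\eta_j$ as a sum of orthogonal atoms. Both $\sum_j\norm{x\eta_j-\xi_j}^2$ and $\sum_j\norm{x^*\xi_j-\eta_j}^2$ are at most $2(n-\pair{x}{u})$. The operator $\tilde x=u+(1-uu^*)x(1-u^*u)$ belongs to $\Phi_u$, and
\[
  x-\tilde x=(x-u)u^*u+uu^*(x-u)(1-u^*u).
\]
The norms of these two terms are bounded by the square roots of the two sums.

(ii) Since $\pair{y-q}{v}+\pair{q-y'}{v}=2$, we have $\pair{y-q}{v}=1-s=\norm{y-q}$. By (i), $y-q\in(1-s)v+v^\perp$.

(iii) Choose atoms $w_t=\xi_t\otimes\eta_t$ with $\pair{x-tp}{w_t}\ge\norm{x-tp}-t^2$. Then
\[
  \norm{x-tp}\le1-t\pair{p}{w_t}+t^2 .
\]
Also $\pair{x}{w_t}\to1$, so $x\eta_t-\xi_t\to0$ and $x^*\xi_t-\eta_t\to0$. As $x$ is compact, every sequence $t_m\downarrow0$ has a subsequence along which $\xi_t$, and hence $\eta_t$, converges. The limit of $w_t$ along this subsequence lies in $N(x)$, which gives the estimate.
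\end{proof}

Each face contains a net that stays at distance greater than one from any given operator outside the corresponding corner. Fix a finite-rank partial isometry $u$. The finite-rank orthogonal projections $P$ with $Pu=uP=u$ form a directed set. For each of them, choose partial isometries $r_P$ and $\tilde r_P$ with ranges in $\ker P$ and with initial projections $P-u^*u$ and $P-uu^*$, respectively. Put
\begin{equation}\label{eq:net}
  y_P=u+r_P+\tilde r_P^{\,*}.
\end{equation}
The three summands are pairwise orthogonal, so $y_P\in\Phi_u$.

\begin{lemma}\label{lem:net}
If $q\in K(H)\setminus M_u$, then $\liminf_P\norm{y_P-q}>1$.
\end{lemma}

\begin{proof}
Either $q$ does not vanish on $\ker u$, or $q^*$ does not vanish on $\ker u^*$. In the first case, take a unit vector $\zeta\in\ker u$ with $q\zeta\ne0$. Once the range of $P$ contains $\zeta$ and $q\zeta$, the vector $y_P\zeta=r_P\zeta$ is a unit vector orthogonal to $q\zeta$. Hence $\norm{y_P-q}^2\ge1+\norm{q\zeta}^2$. The second case follows by taking adjoints.
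\end{proof}

For $u=0$, this shows that no finite family of balls of radius one with nonzero centres covers $B$.

Now let $F\colon B\to B$ be a nonexpansive bijection and let $G=F^{-1}$. For each $u$, fix a net~\eqref{eq:net} and an ultrafilter $\UU$ on its index set that contains all tails. We call $x_P=G(y_P)$ the \emph{preimage net} of $u$. Let $\bar x$ be its limit along $\UU$ in the weak operator topology, and put
\[
  L(u)=N(\bar x)=\{w\text{ an atom}:\lim\nolimits_\UU\pair{x_P}{w}=1\}.
\]
Injectivity of $F$ bounds the size of this set.

\begin{lemma}\label{lem:limit}
Let $u$ have rank $n$.
\begin{conditions}
\item $L(u)$ is the set of atoms under a partial isometry of rank at most $n$.
\item If points $a_P\in\conv N(x_P)$ all lie in one finite-dimensional subspace of $\FR$, then $\lim_\UU a_P$ exists and belongs to $\conv L(u)$.
\end{conditions}
\end{lemma}

\begin{proof}
(i) We must show that the Hilbert space $\ker(1-\bar x^*\bar x)$ has dimension at most $n$. Otherwise there is a partial isometry $U$ of rank $n+1$ that agrees with $\bar x$ on its initial space. Then $\lim_\UU\pair{x_P}{U}=n+1$, so $\lim_\UU\dist(x_P,\Phi_U)=0$ by Lemma~\ref{lem:faces}(i). Let $p\in M_U$ satisfy $\norm{p-U/2}<1/2$. Then $p\in B$, and $p$ is within distance one of every point of $\Phi_U$. Therefore
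\[
  \lim\nolimits_\UU\norm{F(p)-y_P}\le\lim\nolimits_\UU\norm{p-x_P}\le1,
\]
and Lemma~\ref{lem:net} gives $F(p)\in M_u$. Thus $F$ maps a nonempty open subset of $M_U$ continuously and injectively into $M_u$. This is impossible, since $\dim M_U>\dim M_u$.

(ii) We have $\norm{a_P}_1\le1$ and $\pair{x_P}{a_P}=1$. By finite-dimensionality, the limit $a$ exists in trace norm, and it satisfies $\norm{a}_1\le1$ and $\pair{\bar x}{a}=1$. In a singular value decomposition $a=\sum_js_jw_j$ we must then have $\sum_js_j=1$ and $\pair{\bar x}{w_j}=1$ for every $j$.
\end{proof}

Comparing the preimage net with one fixed preimage, whose peak set is compact, produces the normalization. The first-order inequality used below for linearity is close to the defect estimate in~\cite[Section~4.1]{Kur26}.

\begin{proposition}\label{prop:normal}
Let $F\colon B\to B$ be a nonexpansive bijection with inverse $G$. There is a real-linear map $J\colon\FR\to\FR$ that sends atoms to atoms and orthogonal atoms to orthogonal atoms, and such that
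\begin{equation}\label{eq:normal}
  G(\Phi_u)\subseteq\Phi_{Ju},\qquad L(u)=N(Ju)
\end{equation}
for every finite-rank partial isometry $u$. In particular, $J$ preserves singular values.
\end{proposition}

\begin{proof}
Let $v$ be an atom with preimage net $(x_P)$, and let $x'\in G(\Phi_{-v})$. Points of $\Phi_v$ and $\Phi_{-v}$ are at distance two, so $\norm{x_P-x'}=2$. An atom $w_P$ in the peak set of $(x_P-x')/2$ belongs to $N(x_P)\cap N(-x')$. By Lemma~\ref{lem:limit}(ii), $\lim_\UU w_P\in\conv L(v)$. Thus $L(v)$ is nonempty, and by Lemma~\ref{lem:limit}(i) it consists of a single atom, which we call $\tau v$. Since $N(-x')$ is closed, $\tau v\in N(-x')$. As $x'$ was arbitrary,
\[
  G(\Phi_{-v})\subseteq\Phi_{-\tau v}.
\]
Applied to $-v$, this gives $G(\Phi_v)\subseteq\Phi_{-\tau(-v)}$. In particular $-\tau(-v)\in L(v)$. Hence $\tau(-v)=-\tau v$ and $G(\Phi_v)\subseteq\Phi_{\tau v}$.

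Suppose that $v\perp v'$, and write $\tau v=\xi\otimes\eta$ and $\tau v'=\xi'\otimes\eta'$. For either sign, $x=G(v\pm v')$ belongs to $\Phi_{\tau v}\cap\Phi_{\pm\tau v'}$, whence
\[
  (\xi\,|\,\xi')=(x\eta\,|\,\xi')=(\eta\,|\,x^*\xi')=\pm(\eta\,|\,\eta').
\]
Both inner products therefore vanish, and $\tau v\perp\tau v'$.

We next show that $\tau$ respects real-linear relations. Let $\sum_{k=1}^mt_kv_k=0$ for some atoms $v_k$. As $\tau$ is odd, we may assume that all $t_k>0$. Take any points $z_k\in G(\Phi_{v_k})$ and any $p\in B$. For $0<s\le1$, nonexpansiveness gives $\pair{F(sp)}{v_k}\ge1-\norm{z_k-sp}$. Summing and applying Lemma~\ref{lem:faces}(iii), we obtain
\[
  0=\sum_kt_k\pair{F(sp)}{v_k}\ge s\sum_kt_k\min_{w\in N(z_k)}\pair{p}{w}-o(s).
\]
Hence $\pair{p}{\cdot}$ has a nonpositive minimum on the compact convex set $\sum_kt_k\conv N(z_k)$. This set lies in a finite-dimensional subspace of $\FR$, and $p$ is arbitrary, so separation yields
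\begin{equation}\label{eq:relation}
  0\in\sum_{k=1}^mt_k\conv N(z_k)\qquad\text{for all }z_k\in G(\Phi_{v_k}).
\end{equation}
Keep $z_1,\dots,z_{m-1}$ fixed and let $z_m$ run through the preimage net of $v_m$. The points of $\conv N(z_m)$ supplied by~\eqref{eq:relation} lie in the fixed compact set $-t_m^{-1}\sum_{k<m}t_k\conv N(z_k)$. By Lemma~\ref{lem:limit}(ii), they converge to $\tau v_m$ along the ultrafilter. Thus~\eqref{eq:relation} remains true, for all $z_1,\dots,z_{m-1}$, with $\conv N(z_m)$ replaced by $\{\tau v_m\}$. Repeating this for $k=m-1,\dots,1$ gives $\sum_kt_k\tau v_k=0$.

It follows that $\tau$ extends to a real-linear map $J$ on $\FR$, which carries singular value decompositions to singular value decompositions. If $u=v_1+\dots+v_n$ with orthogonal atoms $v_j$, then $\Phi_u=\bigcap_j\Phi_{v_j}$, so $G(\Phi_u)\subseteq\bigcap_j\Phi_{\tau v_j}=\Phi_{Ju}$. In particular $N(Ju)\subseteq L(u)$. Equality follows from Lemma~\ref{lem:limit}(i), because $Ju$ has rank $n$.
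\end{proof}

The next observation will be needed for both norms. Note that an operator of rank two lies in exactly one $2\times2$ corner.

\begin{lemma}\label{lem:corner}
Let $\tau$ be an odd map from atoms to atoms such that $\tau v+\tau v'$ has rank two whenever $v\perp v'$. Suppose that for every partial isometry $u$ of rank two, some $2\times2$ corner contains $\tau(N(u))$. Then $\tau$ maps all atoms of any given $2\times2$ corner into a single $2\times2$ corner.
\end{lemma}

\begin{proof}
Write $u=v+v'$ with orthogonal atoms. A corner containing $\tau(N(u))$ contains the rank-two operators $\tau v\pm\tau v'$, so it is unique; denote it by $M'(u)$. The same operators lie in $M'(v-v')$, and hence $M'(v+v')=M'(v-v')$.

Identify the given corner with the $2\times2$ matrices by means of orthonormal bases. We have shown that $M'(u)$ does not change when the unitary matrix $u$ is multiplied on the right by a reflection, that is, by a self-adjoint unitary of trace zero. A unitary of determinant one is unitarily conjugate to a real rotation, so it is a product of two reflections. Thus $M'(u)$ is the same for all such unitaries. Every atom of the corner lies under one of them.
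\end{proof}

For the map $J$ of Proposition~\ref{prop:normal}, an atom under $u$ is sent to an atom under $Ju$. Since a corner is spanned by its atoms, Lemma~\ref{lem:corner} gives
\begin{equation}\label{eq:corner}
  J(M_u)\subseteq M_{Ju}\qquad(\operatorname{rank}u=2).
\end{equation}

We now pass to the plane. Let $\Delta$ be the closed unit disc in $\C$. Here and below, $\C$ serves only as a Euclidean plane, whatever the scalar field of $H$.

\begin{proposition}\label{prop:disc}
Let $Z$ be a convex subset of a normed space, and let $g\colon\Delta\times Z\to\C$ satisfy
\begin{equation}\label{eq:maxlip}
  \abs{g(\lambda,b)-g(\lambda',b')}\le\max(\abs{\lambda-\lambda'},\norm{b-b'}).
\end{equation}
Then the sets $E(b)=\{\lambda\in\Delta:g(\lambda,b)=\lambda\}$ are closed and convex. If one of them has an interior point, then they all coincide.
\end{proposition}

\begin{proof}
Closedness is clear. Convexity holds because a point on a Euclidean segment is the only point that is at least as close as itself to both endpoints.

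Suppose that $E(b)$ contains the closed disc with centre $c$ and radius $R$, and let $\norm{b'-b}\le r<R$. Given $\lambda$ with $\abs{\lambda-c}^2\le R^2-r^2$, choose $d$ perpendicular to $\lambda-c$ with $\abs{d}=r$. Both points $\lambda\pm d$ belong to $E(b)$, so~\eqref{eq:maxlip} gives
\[
  \abs{g(\lambda,b')-(\lambda\pm d)}\le r .
\]
This forces $g(\lambda,b')=\lambda$. Thus a step of length $r$ in $Z$ reduces the squared radius by at most $r^2$.

For arbitrary $b'\in Z$, divide the segment from $b$ to $b'$ into $n$ equal steps. For large $n$, the set $E(b')$ contains the disc with centre $c$ and squared radius $R^2-\norm{b'-b}^2/n$. Letting $n\to\infty$, we see that $E(b')$ contains the interior of $E(b)$. A closed convex set with nonempty interior is the closure of its interior, so $E(b)\subseteq E(b')$. The reverse inclusion follows by exchanging $b$ and $b'$.
\end{proof}

\section{Proof of the main results}

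A $2\times2$ corner contains a plane of rotations to which Proposition~\ref{prop:disc} can be applied. For a sum $u=\xi_1\otimes\eta_1+\xi_2\otimes\eta_2$ of orthogonal atoms and for $\lambda\in\C$, put
\begin{equation}\label{eq:rotations}
  u_\lambda=(\re\lambda)\,u+(\im\lambda)(\xi_2\otimes\eta_1-\xi_1\otimes\eta_2),
  \qquad
  \pi(x)=\pair{x}{u_1}+i\pair{x}{u_i}.
\end{equation}
For $\abs{\lambda}=1$, the operator $u_\lambda$ is a partial isometry with corner $M_u$, and $\re(\bar\lambda\pi(x))=\pair{x}{u_\lambda}$. Hence $\abs{\pi(x)}\le2\norm{x}$ and $\abs{\pi(x)}\le\norm{x}_1$, and $\pi=2\lambda$ on $\Phi_{u_\lambda}$.

Four preimages, each chosen in response to the peak sets of the earlier ones, let us reverse the inclusion in~\eqref{eq:normal} in rank two.

\begin{lemma}\label{lem:four}
Let $F$ and $J$ be as in Proposition~\ref{prop:normal}. Then $F(\Phi_{Ju})\subseteq\Phi_u$ for every partial isometry $u$ of rank two.
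\end{lemma}

\begin{proof}
Put $Z=B\cap(Ju)^\perp$. By~\eqref{eq:corner}, every $Ju_\lambda$ lies in $M_{Ju}$, and $\Phi_{Ju_\lambda}=Ju_\lambda+Z$ when $\abs{\lambda}=1$. Since $\norm{Ju_\lambda}=\abs{\lambda}$, the function
\[
  g(\lambda,b)=\tfrac12\,\pi\bigl(F(Ju_\lambda+b)\bigr)\qquad(\lambda\in\Delta,\ b\in Z)
\]
satisfies~\eqref{eq:maxlip}.

Let $\lambda_k=i^k$ for $k=1,2,3,4$. We choose $b_1,\dots,b_4\in Z$ successively so that
\begin{equation}\label{eq:successive}
  g(\lambda_k,b_k)=\lambda_k,\qquad V_k\cap\conv N(b_k)=\varnothing,
\end{equation}
where $V_k$ is the finite-dimensional span of $\bigcup_{l<k}N(b_l)$, with $V_1=\{0\}$. By~\eqref{eq:normal}, the preimage net of $u_{\lambda_k}$ has the form $x_P=Ju_{\lambda_k}+c_P$ with $c_P\in Z$. Each $c_P$ satisfies the first condition in~\eqref{eq:successive}, and $N(c_P)\subseteq N(x_P)\cap(Ju)^\perp$. Suppose that there were a point $a_P\in V_k\cap\conv N(c_P)$ for every $P$. By Lemma~\ref{lem:limit}(ii) and~\eqref{eq:normal}, the limit $a$ of these points would lie in $\conv N(Ju_{\lambda_k})$, so $\pair{Ju_{\lambda_k}}{a}=1$. But $a\in(Ju)^\perp$, which makes this pairing zero. Hence some $c_P$ can serve as $b_k$.

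The compact convex set $C=\conv\bigcup_kN(b_k)$ does not contain zero. Indeed, suppose that $\sum_kt_ka_k=0$ is a convex combination of points $a_k\in\conv N(b_k)$. For the last index $k$ with $t_k>0$ we would have $a_k\in V_k$, contrary to~\eqref{eq:successive}. Let $p$ be the point of $C$ nearest to zero for the inner product of $\FR$, or let $p=0$ if $C$ is empty. Then $p\in(Ju)^\perp$ and $\pair{p}{w}>0$ for all $w\in C$. By Lemma~\ref{lem:faces}(iii), a small positive multiple $z\in Z$ of $p$ satisfies $\norm{z-b_k}<1$ for every $k$ with $\norm{b_k}=1$; for the other $k$ this holds by continuity. Choose $\delta\in(0,1)$ with
\[
  \norm{z-b_k}\le1-\delta\qquad(k=1,2,3,4).
\]

Compare $(\delta\lambda_k,z)$ with $(\lambda_k,b_k)$ and with $(-\lambda_k,b_l)$, where $\lambda_l=-\lambda_k$. By~\eqref{eq:maxlip} and~\eqref{eq:successive},
\[
  \abs{g(\delta\lambda_k,z)-\lambda_k}\le1-\delta,
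  \qquad
  \abs{g(\delta\lambda_k,z)+\lambda_k}\le1+\delta .
\]
Thus $g(\delta\lambda_k,z)=\delta\lambda_k$ for each $k$, and the convex set $E(z)$ contains a square. By Proposition~\ref{prop:disc}, $E(b)$ does not depend on $b$. Since $1\in E(b_4)$, we have $g(1,b)=1$ for all $b\in Z$. This says that $\pair{F(Ju+b)}{u}=2$, that is, $F(Ju+b)\in\Phi_u$.
\end{proof}

A second use of Proposition~\ref{prop:disc}, this time on a plane of rank-one operators, shows that the information in rank two suffices.

\begin{lemma}\label{lem:rigid}
Let $T\colon B\cap\FR\to B$ be nonexpansive, and suppose that $T(u)\in\Phi_u$ for every partial isometry $u$ of rank two. Then $T(a)=a$ for all $a\in B\cap\FR$.
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{eq:split}
  T(sv+a')\in sv+v^\perp
\end{equation}
for every atom $v=\xi\otimes\eta$, every $s\in[-1,1]$, and every $a'\in B\cap\FR\cap v^\perp$. Choose a unit vector $\eta'\in\ker a'$ orthogonal to $\eta$, and put
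\[
  e_\lambda=\xi\otimes\bigl((\re\lambda)\eta+(\im\lambda)\eta'\bigr),
  \qquad
  Z=B\cap\FR\cap e_1^\perp\cap e_i^\perp .
\]
The function
\[
  g(\lambda,b)=\pair{T(e_\lambda+b)}{e_1}+i\pair{T(e_\lambda+b)}{e_i}
  \qquad(\lambda\in\Delta,\ b\in Z)
\]
takes values in $\Delta$ and satisfies~\eqref{eq:maxlip}, because $e_\lambda$ is an atom when $\abs{\lambda}=1$. Take an atom $w\in Z$. For $\abs{\lambda}=1$, the operator $e_\lambda+w$ is a partial isometry of rank two. Hence $T(e_\lambda+w)\in\Phi_{e_\lambda}$ and $g(\lambda,w)=\lambda$. By convexity $E(w)=\Delta$, and Proposition~\ref{prop:disc} gives $E(a')=\Delta$. In particular $T(\pm v+a')\in\Phi_{\pm v}$. Lemma~\ref{lem:faces}(ii) now yields~\eqref{eq:split}.

Let $a\in B\cap\FR$ have singular value decomposition $\sum_js_jv_j$. Applying~\eqref{eq:split} to each $v_j$ shows that $T(a)$ agrees with $a$ on $(\ker a)^\perp$. For a unit vector $\eta\in\ker a$, choose a unit vector $\xi\in\ker a^*$ and apply~\eqref{eq:split} with $v=\xi\otimes\eta$, $s=0$, and $a'=a$. This gives $T(a)\eta=0$. Hence $T(a)=a$.
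\end{proof}

The theorem for compact operators follows from Proposition~\ref{prop:normal} and the last two lemmas.

\begin{theorem}\label{thm:compact}
Let $H$ be a real or complex Hilbert space. Every nonexpansive bijection of the closed unit ball of $K(H)$ onto itself is the restriction of a surjective real-linear isometry of $K(H)$.
\end{theorem}

\begin{proof}
For finite-dimensional $H$ this follows from~\cite{FH36} and~\cite{Man72}. Otherwise, let $F$ be the bijection and take $J$ from Proposition~\ref{prop:normal}. By Lemma~\ref{lem:four}, the map $T=F\circ J$ satisfies the hypothesis of Lemma~\ref{lem:rigid}. Thus $F(Ja)=a$ for $a\in B\cap\FR$. Extend $J$ by continuity to a real-linear isometry of $K(H)$ into itself. By density, $F\circ J$ is the identity on $B$, so $J|_B=F^{-1}$. Therefore $J(B)=B$, the map $J$ is surjective, and $F=J^{-1}|_B$.
\end{proof}

For the trace class, the finite-dimensional sets on which we use injectivity are the metric intervals
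\[
  I(a,b)=\{z\in S_1(H):\norm{z-a}_1+\norm{z-b}_1=\norm{a-b}_1\}.
\]
If a nonexpansive map preserves the distance between $a$ and $b$, then it sends each point of $I(a,b)$ in its domain into the interval between the images of $a$ and $b$. It also preserves the distances from that point to $a$ and $b$. The following description of the intervals is standard.

\begin{lemma}\label{lem:interval}
Let $a,b\in S_1(H)$, and let $b-a=U\abs{b-a}$ be the polar decomposition. Then
\[
  I(a,b)=\{a+U\rho:0\le\rho\le\abs{b-a}\}.
\]
If $a,b\in B_1$ and $\norm{a-b}_1=2$, then $0\in I(a,b)$ and $\frac12I(a,b)\subseteq I(a,b)\cap B_1$.
\end{lemma}

\begin{proof}
For the first assertion we may assume that $a=0$. If $z\in I(0,b)$, then $\pair{U}{z}+\pair{U}{b-z}=\norm{b}_1$ forces $\pair{U}{z}=\norm{z}_1$ and $\pair{U}{b-z}=\norm{b-z}_1$. All atoms in singular value decompositions of $z$ and $b-z$ therefore lie under $U$. Thus $z=U\rho$ and $b-z=U\rho'$, where $\rho,\rho'\ge0$ are supported on the initial space of $U$, and $\rho+\rho'=\abs{b}$. The converse inclusion follows from additivity of the trace.

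Under the last hypothesis, $\norm{a}_1=\norm{b}_1=1$, so $0\in I(a,b)$. Each point of the convex set $I(a,b)$ is within distance one of $a$ or $b$, and so has norm at most two.
\end{proof}

The counterpart of Lemma~\ref{lem:rigid} is proved by induction on the rank, in the way that~\cite{KZ16} proceeds by induction on the number of coordinates. The disc enters at rank two.

\begin{lemma}\label{lem:rigid-trace}
Let $T\colon B_1\cap\FR\to B_1$ be nonexpansive for the trace norm and fix every point of rank at most one. Then $T(a)=a$ for all $a\in B_1\cap\FR$.
\end{lemma}

\begin{proof}
First let $a=s_1v_1+s_2v_2$ be a singular value decomposition, with $v_j=\xi_j\otimes\eta_j$. Put $u=v_1+v_2$ and use the notation~\eqref{eq:rotations}. For $\lambda,\mu\in\C$, let
\[
  m(\lambda,\mu)=\tfrac12u_\lambda+\tfrac12u_\mu(\eta_1\otimes\eta_1-\eta_2\otimes\eta_2).
\]
In the bases $(\eta_j)$ and $(\xi_j)$, this is the real matrix of the map $\zeta\mapsto(\lambda\zeta+\mu\bar\zeta)/2$ of the plane. Its singular values are $\frac12\bigl|\abs{\lambda}\pm\abs{\mu}\bigr|$. Hence
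\[
  \norm{m(\lambda,\mu)}_1=\max(\abs{\lambda},\abs{\mu}),\qquad \pi(m(\lambda,\mu))=\lambda,
\]
and $m(\lambda,\mu)$ has rank one when $\abs{\lambda}=\abs{\mu}=1$. The function $g(\lambda,\mu)=\pi(T(m(\lambda,\mu)))$ on $\Delta\times\Delta$ thus satisfies~\eqref{eq:maxlip}, and $E(1)$ contains the unit circle. By Proposition~\ref{prop:disc}, $g(\lambda,\mu)=\lambda$ everywhere. Since $a=m(s_1+s_2,s_1-s_2)$, we obtain
\begin{equation}\label{eq:trace-kept}
  \pair{T(a)}{u}=s_1+s_2.
\end{equation}
On the other hand, $a\in I(s_1v_1,s_2v_2)$, and $T$ fixes both endpoints. By Lemma~\ref{lem:interval},
\[
  T(a)=s_1v_1+(v_2-v_1)\rho,\qquad 0\le\rho\le\diag(s_1,s_2),
\]
where the matrices refer to the basis $(\eta_j)$. Now~\eqref{eq:trace-kept} reads $\rho_{22}-\rho_{11}=s_2$. This forces $\rho_{11}=0$ and $\rho_{22}=s_2$, so $\rho=\diag(0,s_2)$ by positivity. Hence $T(a)=a$.

Next let $a=\sum_{j=1}^ns_jv_j$ with $n\ge3$, and assume that $T$ fixes all points of smaller rank. For $j\ne k$, the point $a$ belongs to $I(a-s_jv_j,a-s_kv_k)$, whose endpoints are fixed. By Lemma~\ref{lem:interval}, $T(a)-a\in M_{v_j+v_k}$. The corners for the pairs $(1,2)$, $(1,3)$, and $(2,3)$ have only zero in common, so $T(a)=a$.
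\end{proof}

It remains to make the preimages of atoms depend linearly on the atoms. Here invariance of domain is applied between spaces of equal dimension.

\begin{theorem}\label{thm:trace}
Let $H$ be a real or complex Hilbert space. Every nonexpansive bijection of the closed unit ball of $S_1(H)$ onto itself is the restriction of a surjective real-linear isometry of $S_1(H)$.
\end{theorem}

\begin{proof}
As before, we may assume that $H$ is infinite-dimensional. Let $F\colon B_1\to B_1$ be the bijection and let $G=F^{-1}$.

We start with a special case of~\cite[Theorem~2.3]{CKOW16}. Let $v$ be an atom, and put $a=G(v)$ and $b=G(-v)$. Then $\norm{a-b}_1=2$, and $F$ maps $I(a,b)\cap B_1$ injectively into the line segment $I(v,-v)$. By Lemma~\ref{lem:interval}, $I(a,b)$ is one-dimensional, so $a-b$ has rank one and $I(a,b)$ is the line segment from $a$ to $b$. This segment contains zero, whence $b=-a$ and $a$ is an atom. Thus $\tau v=G(v)$ defines an odd noncontractive map from atoms to atoms, and
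\begin{equation}\label{eq:rays}
  F(t\,\tau v)=tv\qquad(-1\le t\le1).
\end{equation}

We verify the hypotheses of Lemma~\ref{lem:corner}. For a partial isometry $u$ of rank two, let $W_u$ be the span of $N(u)$. Its dimension is $3$ in the real case and $4$ in the complex case. Fix $u$, and let $v,v'\in N(u)$ be distinct. Then $\norm{v+v'}_1=2$, so $\norm{\tau v+\tau v'}_1=2$. By Lemma~\ref{lem:interval}, both $\tau v$ and $\tau v'$ lie under the partial isometry $U$ in the polar decomposition of their sum. As they are distinct, they have distinct initial lines and distinct final lines, and $U$ has rank two. In particular, the first hypothesis of Lemma~\ref{lem:corner} holds.

By Lemma~\ref{lem:interval}, the set $I(-\tau v',\tau v)\cap B_1$ lies in $W_U$ and has nonempty interior $O$ there. Moreover,
\[
  F(O)\subseteq I(-v',v)\subseteq W_u .
\]
Invariance of domain shows that $F(O)$ is open in $W_u$. Suppose that a second pair in $N(u)$ gives $U'$ and $O'$, and that $F(O)$ meets $F(O')$. By injectivity, $O\cap O'=O\cap G(F(O'))$, which is a nonempty open subset of $W_U$. Hence $W_U=W_{U'}$. Since $W_u$ contains only countably many disjoint nonempty open sets, only countably many spaces $W_U$ occur.

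Consequently, the initial lines of the atoms $\tau v$, $v\in N(u)$, form an uncountable family whose pairs span only countably many two-dimensional subspaces of $H$. One of these subspaces contains uncountably many of the lines. It must then contain all of them, since a line outside it would span uncountably many different subspaces with the lines inside. The same applies to the final lines. Thus $\tau(N(u))$ lies in a $2\times2$ corner.

By Lemma~\ref{lem:corner}, $\tau$ maps the atoms of any $2\times2$ corner into the atoms of a $2\times2$ corner. These two compact metric spaces are isometric, and a noncontractive map of a compact metric space into itself preserves distances~\cite[Theorem~1.6.15]{BBI01}. Any two atoms $v,v'$ lie in a common $2\times2$ corner, so
\[
  \norm{\tau v\pm\tau v'}_1=\norm{v\pm v'}_1 .
\]
A $2\times2$ matrix $c$ satisfies $\norm{c}_1^2=\pair{c}{c}+2\abs{\det c}$, and $\det(v-v')=-\det(v+v')$ because $\det v=\det v'=0$. Therefore
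\[
  4\pair{v}{v'}=\norm{v+v'}_1^2-\norm{v-v'}_1^2,
\]
and it follows that $\pair{\tau v}{\tau v'}=\pair{v}{v'}$ for all atoms $v,v'$.

Since $\pair{\cdot}{\cdot}$ is an inner product on $\FR$, the map $\tau$ extends to a real-linear map $J\colon\FR\to\FR$. Singular value decomposition gives $\norm{Ja}_1\le\norm{a}_1$, so $J$ extends to a contraction on $S_1(H)$. By~\eqref{eq:rays}, Lemma~\ref{lem:rigid-trace}, and density, $F\circ J$ is the identity on $B_1$. Thus $G=J|_{B_1}$ is both nonexpansive and noncontractive. Hence $J$ is a surjective isometry, and $F=J^{-1}|_{B_1}$.
\end{proof}

Together with the strictly convex case, the two theorems cover the whole Schatten scale.

\begin{corollary}\label{cor:schatten}
Let $H$ be a real or complex Hilbert space and let $1\le p\le\infty$. Every nonexpansive or noncontractive bijection of the closed unit ball of $S_p(H)$ onto itself extends to a surjective real-linear isometry of $S_p(H)$. In particular, this ball is plastic.
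\end{corollary}

\begin{proof}
The inverse of a noncontractive bijection is nonexpansive, so it suffices to treat nonexpansive bijections. The cases $p=\infty$ and $p=1$ are Theorems~\ref{thm:compact} and~\ref{thm:trace}. For $1<p<\infty$, the complex space $S_p(H)$ is strictly convex~\cite{McC67}, and the real one embeds isometrically in a complex one. The bijection is then an isometry by~\cite[Theorem~2.6]{CKOW16}, and it extends linearly by~\cite{Man72}.
\end{proof}

Surjectivity is clearly needed in these results, as the map $x\mapsto x/2$ shows. Without injectivity, the bound on the rank in Lemma~\ref{lem:limit} already fails.

\begin{example}\label{ex:average}
Let $R_1,R_2$ be linear isometries of $H$ into itself with orthogonal ranges, and put
\[
  F(x)=\tfrac12(R_1^*xR_1+R_2^*xR_2)\qquad(x\in B).
\]
This map is nonexpansive and vanishes at $R_1yR_2^*$ for every $y\in B$. It is onto $B$, since it sends $R_1yR_1^*+R_2yR_2^*$ to $y$. If $v$ is an atom and $F(x)\in\Phi_v$, then $N(x)$ contains both orthogonal atoms $R_1vR_1^*$ and $R_2vR_2^*$.
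\end{example}

Lemmas~\ref{lem:rigid} and~\ref{lem:rigid-trace} assume neither injectivity nor surjectivity. They depend on the presence of Euclidean discs, and they fail for real diagonal operators. The first map below is a variant of~\cite[Example~3.8]{Tan26}.

\begin{example}\label{ex:diagonal}
Write $\med$ for the median of three real numbers. The function $g(s,b)=\med(-b,s,b)$ on $[-1,1]\times[0,1]$ satisfies~\eqref{eq:maxlip}, but its fixed sets $[-b,b]$ vary with $b$. Thus the disc in Proposition~\ref{prop:disc} cannot be replaced by an interval. On the ball of real $c_0$, define
\[
  T(x)_j=\med\Bigl(-\sup_{k\ne j}\abs{x_k},\ x_j,\ \sup_{k\ne j}\abs{x_k}\Bigr).
\]
This map is nonexpansive and fixes all points $\pm e_j\pm e_k$ with $j\ne k$, where $(e_j)$ is the unit vector basis. Nevertheless $T(e_j)=0$.

On the ball of real $\ell_1$, define
\[
  T(x)_j=\sgn(x_j)\max\Bigl(0,\ \abs{x_j}-\sum_{k\ne j}\abs{x_k}\Bigr).
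\]
Each coordinate is $1$-Lipschitz, and $T(x)$ has at most one nonzero coordinate. If $T(x)_j\ne0$ and $T(y)_l\ne0$ with $j\ne l$, then
\[
  \norm{T(x)-T(y)}_1\le\abs{x_j}-\abs{x_l}+\abs{y_l}-\abs{y_j}\le\norm{x-y}_1 .
\]
Hence $T$ is nonexpansive. It fixes the coordinate axes and sends $(e_1+e_2)/2$ to zero.
\end{example}

\begin{remark}\label{rem:open}
The net~\eqref{eq:net} requires room outside every finite-dimensional subspace of $H$. For this reason the proof of Theorem~\ref{thm:compact} does not apply to direct sums with finite-dimensional summands, where finite coverings by balls of radius one reappear. We do not know whether $K(H)\oplus_\infty c_0$, or more generally every $C^*$-algebra of compact operators, has a plastic unit ball. We also do not know whether a nonexpansive bijection from the ball of an arbitrary Banach space onto $B$ or $B_1$ must be an isometry. The corresponding statement is true for the ball of $\ell_1$~\cite{KZ18} and false for the ball of $c_0$~\cite{CS26}.
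\end{remark}

\begin{thebibliography}{99}

\bibitem{BBI01}
D.~Burago, Yu.~Burago, and S.~Ivanov, \emph{A Course in Metric Geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{CKOW16}
B.~Cascales, V.~Kadets, J.~Orihuela, and E.~J. Wingler, \emph{Plasticity of the unit ball of a strictly convex Banach space}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{110} (2016), 723--727.

\bibitem{CS26}
M.~J. Colbrook and S.~Sadeghi, \emph{A separable Banach space with a nonplastic unit ball}, preprint (2026), arXiv:2612.12098.

\bibitem{Fak24}
M.~Fakhoury, \emph{Plasticity of the unit ball of some $C(K)$ spaces}, J. Math. Anal. Appl. \textbf{530} (2024), 127688.

\bibitem{FGPV17}
F.~J. Fern\'andez-Polo, J.~J. Garc\'es, A.~M. Peralta, and I.~Villanueva, \emph{Tingley's problem for spaces of trace class operators}, Linear Algebra Appl. \textbf{529} (2017), 294--323.

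\bibitem{FH36}
H.~Freudenthal and W.~Hurewicz, \emph{Dehnungen, Verk\"urzungen, Isometrien}, Fund. Math. \textbf{26} (1936), 120--122.

\bibitem{HL26}
R.~Haller and N.~Leo, \emph{Plasticity of the unit ball of the real Banach space $\ell_\infty$}, preprint (2026), arXiv:2607.04892.

\bibitem{Hat02}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, Cambridge, 2002.

\bibitem{KZ16}
V.~Kadets and O.~Zavarzina, \emph{Plasticity of the unit ball of $\ell_1$}, Visnyk V.~N. Karazin Kharkiv Nat. Univ. Ser. Math. Appl. Math. Mech. \textbf{83} (2016), 4--9.

\bibitem{KZ18}
V.~Kadets and O.~Zavarzina, \emph{Nonexpansive bijections to the unit ball of the $\ell_1$-sum of strictly convex Banach spaces}, Bull. Aust. Math. Soc. \textbf{97} (2018), 285--292.

\bibitem{Kur26}
K.~A. Kurik, \emph{Non-expansive maps between unit balls that send the sphere onto the sphere are linear isometries}, preprint (2026), arXiv:2610.28111.

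\bibitem{Leo22}
N.~Leo, \emph{Plasticity of the unit ball of $c$ and $c_0$}, J. Math. Anal. Appl. \textbf{507} (2022), 125718.

\bibitem{Man72}
P.~Mankiewicz, \emph{On extension of isometries in normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{20} (1972), 367--371.

\bibitem{McC67}
C.~A. McCarthy, \emph{$c_p$}, Israel J. Math. \textbf{5} (1967), 249--271.

\bibitem{NPW06}
S.~A. Naimpally, Z.~Piotrowski, and E.~J. Wingler, \emph{Plasticity in metric spaces}, J. Math. Anal. Appl. \textbf{313} (2006), 38--48.

\bibitem{PT19}
A.~M. Peralta and R.~Tanaka, \emph{A solution to Tingley's problem for isometries between the unit spheres of compact $C^*$-algebras and $JB^*$-triples}, Sci. China Math. \textbf{62} (2019), 553--568.

\bibitem{Tan26}
J.~Tang, \emph{Plasticity of the closed unit ball of real $c_0$}, preprint (2026), arXiv:2611.38716.

\end{thebibliography}

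\end{document}
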